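\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\renewcommand{\arraystretch}{1.3}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Theta series and $13$-congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fisher's theorem that infinitely many pairs of
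non-isogenous elliptic curves over $\Q$ have isomorphic $13$-torsion,
for each of the two possible behaviours of the Weil pairing. A bilinear
expression in theta series cuts out a curve on the moduli surface of
such pairs. We read off from its Newton polygons that one component of
this curve is a projective line over $\Q$. The proof can be checked by
hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. A {\em $p$-congruence} between elliptic curves
$E$ and $E'$ is an isomorphism of Galois modules $E[p] \to E'[p]$. It
raises the Weil pairing to some power $k \in \F_p^\times$, and is called
{\em direct} or {\em skew} according as $k$ is or is not a square.
Isogenies of degree prime to $p$ supply trivial examples, and the problem
is to find examples over $\Q$ with $E$ and $E'$ not isogenous.

Infinite families of such examples were constructed by Rubin and
Silverberg \cite{RS} for $p = 3$ and $5$, by Halberstadt and Kraus
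\cite{HK} for $p=7$, and by Kani and Rizzo \cite{KR} for $p = 11$. These
are all direct; see the introduction to \cite{F13} for the skew cases.
For $p \ge 13$ the moduli surfaces $Z(p,k)$ of $p$-congruences with power
$k$ are of general type \cite{KS}, so they should contain few curves with
infinitely many rational points. Nevertheless the main result of Fisher's
paper \cite{F13} is that there are infinitely many non-trivial
$13$-congruences over $\Q$ of each kind.

Fisher's proof, the only earlier one we know of, depends on extensive
computer algebra. He finds equations for $X(13) \subset \PP^6$, twists
them using covariants of degree up to $13$, and computes the surfaces
$Z(13,k)$ from relations between bi-invariants. He then locates a rational
curve on each surface. Several of the formulae are too long to print.

The proof given here needs no algebraic model for $X(13)$, its twists or
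$Z(13,k)$. We write down a modular form $F$ on $Z(13,k)$ and a ratio $t$
of two further forms. Counting zeros shows that, on one component of the
curve $F=0$, the function $t$ is non-constant of degree at most $20/12$.
This component is therefore rational. The count uses only the leading
terms of a few $q$-expansions. We obtain Fisher's result in full,
including the existence of families over $\Q(t)$. We do not rederive his
explicit equations, which have other uses.

We state the construction in Section~\ref{sec:state}, and explain in
Section~\ref{sec:Z} why it gives congruences. In Section~\ref{sec:forms}
we check that our series are modular, and in Section~\ref{sec:curve} we
carry out the count. In Section~\ref{sec:ex} we compare with Fisher's
examples.

The description of $Z(13,k)$ as a quotient of $X(13) \times X(13)$ is
taken from \cite{KS}, and modular forms on such surfaces were studied by
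Carlton \cite{Carlton}. Our form $F$ is an analogue of the bi-invariants
in \cite{F13}, and its weights were suggested by the degrees of the
$j$-invariants of Fisher's families. No result of \cite{F13} is used in
the proof. The idea of cutting out correspondences on $X(p)$ by invariant
forms goes back to Klein and Hurwitz; see also \cite{Adler}.

\section{Statement of results}
\label{sec:state}

\begin{Theorem}[Fisher]
\label{thm:main}
For each $k \in \F_{13}^\times$ there are elliptic curves $E$ and $E'$
over $\Q(t)$ that are $13$-congruent with power $k$, and have the following
property. Among their specialisations are infinitely many pairs of elliptic
curves over $\Q$, with distinct pairs of $j$-invariants, that are
$13$-congruent with power $k$ and not isogenous over $\Qbar$.
\end{Theorem}

Multiplying a congruence by $m$ multiplies its power by $m^2$. So it is
enough to treat $k=1$ and the non-square $k = 8$.

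Let $\tau$ lie in the upper half plane $\HH$. We put $q = e^{2 \pi i \tau}$
and $u = q^{1/13}$, and write $\eta$ for the Dedekind eta function and
$\Delta = \eta^{24}$. Let $\chi_3$ and $\chi_4$ be the non-trivial Dirichlet
characters mod $3$ and mod $4$. For $x \in \F_{13}$ we define
\[ z_x = \eta^9 \sum_{n \equiv x \bmod 13} \chi_4(n) q^{n^2/104}. \]
These are the coordinates on Klein's $z$-curve \cite{AR}.
In the {\em direct case} we put $(k,\ell) = (1,15)$ and
\[ \phi_x = \sum_{y \in \F_{13}} z_y z_{3x+4y} z_{4x-3y}, \qquad
   \psi_x = \Delta z_{5x}. \]
(Up to normalisation, $\phi$ is the gradient of the quartic invariant
in \cite{Yang}.) In the {\em skew case} we put $(k,\ell) = (8,9)$ and
\begin{align*}
\phi_x &= \eta^{16} \sum \chi_3(a) q^{(a^2 + 39 b^2)/156}, \\
\psi_x &= \eta^{16} \sum \chi_3(a) (a^2 - 39 b^2) q^{(a^2 + 39 b^2)/156},
\end{align*}
where the sums are over $a,b \in \Z$ with $a \equiv b \bmod 2$ and
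$a \equiv x \bmod 13$. In both cases we let
\[ F(\tau,\tau') = \sum_{x=1}^6 \phi_x(\tau) z_x(\tau'). \]
We write $j$ and $j'$ for the two $j$-invariants on the surface $Z(13,k)$,
whose definition is recalled in the next section.

\begin{Theorem}
\label{thm:curve}
The equation $F=0$ defines a curve on $Z(13,k)$. One of its components is
defined over $\Q$ and has normalisation $\PP^1_\Q$. On this line $j$ is
non-constant, and $j'$ has a pole that is not a pole of $j$.
\end{Theorem}

\section{The surface $Z(13,k)$}
\label{sec:Z}

Let $\zeta = e^{2 \pi i/13}$. Let $Y/\Q$ be the modular curve classifying
elliptic curves $E$ with a symplectic isomorphism
$\iota : \mu_{13} \times \Z/13\Z \to E[13]$, and let $X = X(13)$ be its
compactification. We identify $Y(\C)$ with $\Gamma(13) \backslash \HH$ by
taking $E = \C/(\Z + \Z \tau)$ and $\iota(\zeta^a,b) = (a + b\tau)/13$.
By the $q$-expansion principle, a function on $X$ is defined over $\Q$ if
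its expansion at $\infty$ lies in $\Q((u))$. The group
$G = \SL_2(\F_{13})/\{\pm 1\}$, of order $1092$, acts faithfully on $X$
and transitively on its $84$ cusps.

We put $\widetilde{\gamma} = \eps \gamma \eps^{-1}$ where
$\eps = \diag(k,1)$, and let $\gamma \in G$ act on $X \times X$ as
$(\gamma,\widetilde{\gamma})$. Galois acts on $G$ through conjugation by
diagonal matrices, and this commutes with
$\gamma \mapsto \widetilde{\gamma}$. So the quotient
$Z(13,k) = (X \times X)/G$ is defined over $\Q$. The following lemma is
well known.

\begin{Lemma}
\label{lem:moduli}
Let $K$ be a field of characteristic $0$, and $P$ a $K$-point of $Z(13,k)$
with $j(P),j'(P) \notin \{0,1728,\infty\}$. Then $j(P)$ and $j'(P)$ are the
$j$-invariants of elliptic curves over $K$ that are $13$-congruent with
power $k$.
\end{Lemma}

\begin{proof}
A point $((E,\iota),(E',\iota'))$ of $Y \times Y$ determines an isomorphism
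$\alpha : E[13] \to E'[13]$ of power $k$, by the rule
$\iota(\omega,b) \mapsto \iota'(\omega^k,b)$. Analytically $\alpha$ sends
$\tau/13 \mapsto \tau'/13$ and $1/13 \mapsto k/13$. From this we see that
the isomorphism class of $(E,E',\alpha)$ is unchanged by the action of $G$.

Now take a $\Kbar$-point above $P$, with $E$ and $E'$ defined over $K$. Its
Galois conjugates lie in the same $G$-orbit, and the only automorphisms of
$E$ and $E'$ are $\pm 1$. Therefore $\sigma(\alpha) = \pm \alpha$ for all
$\sigma \in \Gal(\Kbar/K)$. The sign is a character of $\sigma$, and
twisting $E'$ by this character makes $\alpha$ Galois equivariant.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{thm:curve} implies
Theorem~\ref{thm:main}]
Choose a coordinate $t$ on the line so that the given pole of $j'$ is a
root of an irreducible polynomial $h \in \Z[t]$. Lemma~\ref{lem:moduli}
gives a congruence over $\Q(t)$, and this specialises at all but finitely
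many $t \in \Q$. We may write $j = A/B$ and $j' = A'/(hB')$, where
$A,B,A',B' \in \Z[t]$ and the resultant $R$ of $h$ and $A'B$ is non-zero.
Infinitely many primes divide values of $h$, so there is a prime $p \nmid R$
and an integer $n_0$ with $p \mid h(n_0)$. For all but finitely many
integers $n \equiv n_0 \bmod p$, the number $j(n)$ is $p$-integral and
$j'(n)$ is not. So exactly one of the two specialised curves has potentially
good reduction at $p$, and they are not isogenous over $\Qbar$. Since $j$ is
non-constant, it takes infinitely many values at these $n$.
\end{proof}

\section{Modular forms of level $13$}
\label{sec:forms}

\subsection{The Weil representation}
Let $S = (\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix})$ and
$T = (\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix})$. For each
$c \in \F_{13}^\times$ there is a unitary representation $\rho_c$ of
$\SL_2(\F_{13})$ on vectors $f = (f_x)_{x \in \F_{13}}$ with
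\begin{equation}
\label{weil}
(\rho_c(T) f)_x = \zeta^{cx^2} f_x, \qquad
(\rho_c(S) f)_x = \Big( \frac{c}{13} \Big) \frac{1}{\sqrt{13}}
   \sum_{y \in \F_{13}} \zeta^{-2cxy} f_y,
\end{equation}
and in which $\diag(a,a^{-1})$ sends $(f_x)$ to $(\frac{a}{13})(f_{ax})$.
This is the Weil representation of the quadratic form $cx^2/13$; see for
example \cite{Sch}.

\begin{Definition}
A {\em form of weight $r$ and type $c$} is a vector $f$ of holomorphic
functions on $\HH$, bounded at $i\infty$, such that $f_{-x} = -f_x$ and
$f|_r \gamma = \rho_c(\gamma) f$ for all $\gamma \in \SL_2(\Z)$.
\end{Definition}

The entries of such a form are modular forms on $\Gamma(13)$, and each is a
power of $u$ times a power series in $q$. For $m \in \F_{13}^\times$ the
vector $(f_{mx})$ has type $cm^2$. The Serre derivative
\[ \vartheta f = u \frac{df}{du} - \frac{13 r}{12} E_2 f, \]
where $E_2 = 1 - 24q - \ldots$ is the Eisenstein series, has weight $r+2$
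and type $c$.

\begin{Lemma}
\label{lem:pair}
Let $k \in \F_{13}^\times$ be arbitrary. If $f$ and $g$ have weights $r$ and
$r'$, and types $-kc$ and $c$, then $\sum_{x=1}^6 f_x(\tau) g_x(\tau')$ is
modular of weight $(r,r')$ for all $(\gamma,\gamma') \in \SL_2(\Z)^2$ with
$\gamma' \equiv \widetilde{\gamma} \bmod 13$.
\end{Lemma}

\begin{proof}
The sum is half the corresponding sum over $\F_{13}$, and $\rho_{-kc}$ is
the complex conjugate of the unitary representation $\rho_{kc}$. So it
suffices to show that $\rho_c(\widetilde{\gamma}) = \rho_{kc}(\gamma)$ for
the generators $\gamma = T$ and $STS^{-1}$. For these $\widetilde{\gamma}$ is
$T^k$ and $ST^{1/k}S^{-1}$. The first case is clear. In the second, the
$(x,x')$ entry of $\rho_c(\widetilde{\gamma})$ is
$\frac{1}{13} \sum_y \zeta^{c(y^2/k - 2(x-x')y)}$, and we replace $y$ by $ky$.
\end{proof}

\subsection{The forms $z$, $\phi$ and $\psi$}

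\begin{Lemma}
\label{lem:types}
The vector $z$ is a form of weight $5$ and type $5$, and $z_1, \ldots, z_6$
have no zeros in $\HH$. The vectors $\phi$ and $\psi$ are forms of weights
$\ell$ and $\ell+2$, both of type $-5k$.
\end{Lemma}

\begin{proof}
All these vectors are odd in $x$. The exponents of $u$ in $z_x$ are congruent
mod $13$ to $(n^2+39)/8 \equiv 5x^2$, which gives the law for $T$. Put
$\theta_r = \sum_{n \equiv r \bmod 52} q^{n^2/104}$. Since
$\frac{1}{52} = \frac14 - \frac{3}{13}$, Poisson summation gives
\[ \theta_r(-1/\tau) = \frac{(\tau/i)^{1/2}}{\sqrt{52}}
   \sum_{s \bmod 52} i^{-rs} \zeta^{3rs} \theta_s(\tau). \]
We have $\sum_{r \bmod 4} \chi_4(r) i^{-rs} = -2i \chi_4(s)$ and
$\eta(-1/\tau) = (\tau/i)^{1/2} \eta(\tau)$. Therefore
$z_x|_5 S = -13^{-1/2} \sum_y \zeta^{3xy} z_y$, which is \eqref{weil} with
$c=5$. If $n \in \{1,3,\ldots,11\}$ and $n \equiv \pm x \bmod 13$, then the
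Jacobi triple product gives $z_x = \pm \eta^9 q^{n^2/104} \prod (1-q^d)$,
where $d$ runs over the positive integers congruent to $0$ or
$\pm (13-n)/2$ mod $13$. So $z_x$ has no zeros.

In the direct case $\psi$ has type $5 \cdot 5^2 = -5$. For $\phi$ we use
that $3^2 + 4^2 = -1$ in $\F_{13}$. The law for $T$ follows from
$y^2 + (3x+4y)^2 + (4x-3y)^2 = -x^2$. Applying $S$ to each factor and summing
over $y$ gives
\[ \phi_x|_{15} S = -\frac{1}{\sqrt{13}} \sum_{a,b \in \F_{13}}
   \zeta^{3x(3a+4b)} z_{3b-4a} z_a z_b. \]
The substitution $(a,b) = (3x'+4y,4x'-3y)$ has $3a+4b = -x'$ and $3b-4a = y$.
So the right hand side is $-13^{-1/2} \sum_{x'} \zeta^{-3xx'} \phi_{x'}$,
which is \eqref{weil} with $c = -5$.

In the skew case $-5k = -1$, and the exponents of $u$ in $\phi_x$ and $\psi_x$
are congruent mod $13$ to the integers $(104 + a^2 + 39b^2)/12 \equiv -x^2$.
The lattice of pairs $(a,b)$ with $a \equiv b \bmod 2$ carries the bilinear
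form $(aa' + 39bb')/78$, which is $20aa'/39$ mod $\Z$. Its dual is the
sublattice of index $39$ where $39 \mid a$. Let $\Theta_r$ be the sum of
$q^{(a^2+39b^2)/156}$ over the coset $a \equiv r \bmod 39$. Then Poisson
summation gives
\[ \Theta_r(-1/\tau) = \frac{\tau/i}{\sqrt{39}}
   \sum_{s \bmod 39} e^{2 \pi i rs/3} \zeta^{2rs} \Theta_s(\tau). \]
Since $\sum_{r \bmod 3} \chi_3(r) e^{2 \pi i rs/3} = i \sqrt{3} \chi_3(s)$, we
obtain $\phi_x|_9 S = 13^{-1/2} \sum_y \zeta^{2xy} \phi_y$, which is
\eqref{weil} with $c=-1$. Inserting the harmonic polynomial $a^2 - 39b^2$ only
introduces a factor $\tau^2$, and this proves the result for $\psi$.
\end{proof}

We write $e_x$ for the order of $\phi_x$ in $u$. The quotient $\psi_x/\phi_x$
is a power series in $q$, say with constant term $\lambda_x$. The leading
terms are as follows.
\begin{equation}
\label{lead}
\begin{array}{lc|cccccc}
& x & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
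& z_x & u^5 & u^{20} & -u^6 & -u^{15} & u^8 & u^{11} \\ \hline
\text{direct} & \phi_x & -3u^{21} & 3u^{19} & -3u^{20} & 2u^{24} & u^{18} & -u^{15} \\
& \lambda_x & -1/3 & 1/3 & 0 & -1/2 & -1 & 0 \\ \hline
\text{skew} & \phi_x & 2u^{12} & -u^9 & -u^{17} & u^{10} & -u^{14} & -2u^{16} \\
& \lambda_x & -38 & 4 & 100 & 16 & -92 & 10
\end{array}
\end{equation}
The row for $z$ comes from $n = 1,-11,3,-9,5,-7$. In the direct case we collect
terms to get
\[ \phi_x = z_{2x}^3 - 3 z_x^2 z_{6x} - 3 z_{2x} z_{3x} z_{5x}
     + 3 z_{4x} z_{5x} z_{6x}. \]
In the skew case the exponents of $u$ below $22$ come from
$(|a|,|b|) = (2,0)$, $(4,0)$, $(8,0)$, $(10,0)$, $(1,1)$, $(5,1)$ and $(7,1)$.

\section{The curve $F=0$}
\label{sec:curve}

In this section we prove Theorem~\ref{thm:curve}. By Lemmas~\ref{lem:pair}
and~\ref{lem:types}, the function $F^{12}/(\Delta(\tau)^\ell \Delta(\tau')^5)$
is regular on $Y \times Y$ and $G$-invariant. It is defined over $\Q$, being a
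sum of products of modular functions with rational expansions. Let
$C \subset X \times X$ be the closure of its zero set, with the reduced
structure. Then $C$ is $G$-stable, and $C/G \subset Z(13,k)$ is defined over
$\Q$.

\subsection{Branches at the cusps}
We put $v = e^{2 \pi i \tau'/13}$, and for $1 \le m \le 6$ we regard
\[ F_m = \sum_{x=1}^6 \phi_x(\tau) z_{mx}(\tau') \]
as a power series in $u$ and $v$. Let $\gamma_m \in \SL_2(\Z)$ be congruent to
$\diag(m^{-1},m)$ mod $13$. It sends $(\phi_x)$ to $\pm(\phi_{x/m})$, so the
expansion of $F$ at the point $P_m = (\gamma_m \infty,\infty)$ is $\pm F_m$.
By a {\em branch} we mean a point of the normalisation of $C$ lying over
$X \times \{\infty\}$.

\begin{Lemma}
\label{lem:cusps}
\begin{enumerate}
\item If the first coordinate of a point of $C$ is a cusp, then so is the
second.
\item Every branch lies over $Y \times \{\infty\}$ or over one of
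$P_1, \ldots, P_6$.
\item The sum of $\ord_\beta(v)$ over the branches $\beta$ above
$Y \times \{\infty\}$ is at most $78$ in the direct case, and at most $39$ in
the skew case.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i) we may use $G$ to move the first coordinate to $\infty$. By
\eqref{lead} the restriction of $F/u^\ell$ to $u=0$ is $-z_6(\tau')$ or
$-z_2(\tau')$, and this has no zeros in $\HH$.

The restriction of $F/v^5$ to $v=0$ is $\phi_1(\tau)$. The $78$ cusps other
than the $\gamma_m \infty$ are the $T^b S \gamma_m \infty$. By \eqref{weil}, the
expansion of $\phi_1$ at such a cusp is a linear combination of
$\phi_1, \ldots, \phi_6$ in which every coefficient is a non-zero multiple of
some $\zeta^a - \zeta^{-a} \ne 0$. It therefore has order exactly $\ell$. So
$F/(u^\ell v^5)$ is a unit at the corresponding point of
$X \times \{\infty\}$, and this proves (ii).

A non-zero form of weight $\ell$ on $\Gamma(13)$ has $1092 \ell/12 = 91 \ell$
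zeros on $X$. The orders of $\phi_1$ at the cusps $\gamma_m \infty$ are
$e_1, \ldots, e_6$ in some order. So it has $91 \ell - 78 \ell - \sum e_x$ zeros
on $Y$. This number is $195 - 117$ or $117 - 78$. It bounds the intersection
number of $C$ with $Y \times \{\infty\}$, which is the sum in (iii).
\end{proof}

For a branch $\beta$ over $P_m$ we put $w = \ord_\beta(u)$ and
$w' = \ord_\beta(v)$, and let $\mu$ be the least order at $\beta$ of the six
terms $\phi_x(\tau) z_{mx}(\tau')$. For a branch over $Y \times \{\infty\}$ we
put $w = 0$, $w' = \ord_\beta(v)$ and $\mu = 5w'$. In either case the pole
orders of $j$ and $j'$ at $\beta$ are $13w$ and $13w'$. We define
\[ \delta(\beta) = (\ell+2) w + 5 w' - 12 \mu/13. \]
If $w=0$ then $\delta(\beta) = 5w'/13 > 0$, and Lemma~\ref{lem:cusps}(iii)
gives
\begin{equation}
\label{w=0}
\sum_{\beta \,:\, w = 0} \delta(\beta) \le
\begin{cases} 30 & \text{in the direct case,} \\
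              15 & \text{in the skew case.} \end{cases}
\end{equation}

The branches over $P_m$ are described by the Newton polygon of $F_m$; see for
example \cite[Chapter 2]{Wall}. The terms on a compact edge with primitive
normal $(w_0,w'_0)$ form a monomial times a polynomial in
$\xi = u^{w'_0}/v^{w_0}$. Every branch belongs to an edge, in the sense that
$(w,w')$ is a positive multiple of $(w_0,w'_0)$ and $\xi(\beta)$ is a non-zero
root of this polynomial. A simple root gives exactly one branch, and this has
$(w,w') = (w_0,w'_0)$. We call such a branch {\em simple}.

Each of the six terms of $F_m$ is a monomial times a unit, so the edges can be
read off from \eqref{lead}. They are listed in Table~\ref{tab:edges}, with the
polynomials given up to sign. In each case one value of $m$ is missing, since
for this value $F_m/(u^\ell v^5)$ is a unit. The values of $\mu$ and $\delta$
are those for $(w,w') = (w_0,w'_0)$, and both scale linearly with $(w,w')$. The
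cubic $3\xi^3+3\xi^2+2\xi+1$ is irreducible mod $2$, and so gives three simple
branches. In the skew case all the roots are simple.

\begin{table}[ht]
\caption{The edges of the Newton polygons}
\label{tab:edges}
\centering
\footnotesize
\setlength{\arraycolsep}{3pt}
$\begin{array}{c|l|c|l|r|r}
m & \text{terms on the edge} & (w_0,w'_0) & \text{polynomial} & \mu & \delta \\ \hline
\multicolumn{6}{c}{\text{Direct case}} \\ \hline
1 & -u^{15}v^{11} + u^{18}v^8 + 3u^{20}v^6 - 3u^{21}v^5 & (1,1)
  & 3\xi^6 - 3\xi^5 - \xi^3 + 1 & 26 & -2 \\
3 & -u^{15}v^8 + 3u^{21}v^6 - 2u^{24}v^5 & (1,3)
  & (\xi-1)^2(2\xi+1) & 39 & -4 \\
4 & u^{15}v^{20} - u^{18}v^{11} - 3u^{19}v^8 + 3u^{20}v^5 & (3,1)
  & (\xi-1)^2(3\xi^3+3\xi^2+2\xi+1) & 65 & -4 \\
5 & u^{15}v^{15} - u^{18}v^5 & (10,3) & \xi - 1 & 195 & 5 \\
6 & -u^{15}v^6 - 3u^{19}v^5 & (1,4) & 3\xi+1 & 39 & 1 \\ \hline
\multicolumn{6}{c}{\text{Skew case}} \\ \hline
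1 & -u^9v^{20} - u^{10}v^{15} + 2u^{12}v^5 & (5,1)
  & (\xi-1)(2\xi^2+2\xi+1) & 65 & 0 \\
2 & u^9v^{15} - u^{10}v^8 & (7,1) & \xi-1 & 78 & 10 \\
2 & -u^{10}v^8 - u^{14}v^6 + 2u^{16}v^5 & (1,2)
  & (\xi-1)(2\xi^2+\xi+1) & 26 & -3 \\
3 & -u^9v^{11} - u^{10}v^5 & (6,1) & \xi+1 & 65 & 11 \\
4 & u^9v^8 - u^{10}v^6 & (2,1) & \xi-1 & 26 & 3 \\
4 & -u^{10}v^6 + u^{17}v^5 & (1,7) & \xi-1 & 52 & -2 \\
5 & -u^9v^6 + u^{14}v^5 & (1,5) & \xi-1 & 39 & 0 \\ \hline
\end{array}$
\end{table}

\subsection{A bound for the degree}
The forms
\[ \Phi = \sum_{x=1}^6 (\vartheta \phi)_x(\tau) z_x(\tau') \quad \text{ and } \quad
   \Psi = \sum_{x=1}^6 \psi_x(\tau) z_x(\tau') \]
both have weight $(\ell+2,5)$, so $t = \Psi/\Phi$ is a rational function on
$Z(13,k)$. Let $D$ be an irreducible component of $C/G$ over $\Qbar$, and
$\widetilde{D}$ the normalisation of its inverse image in $C$. The components of
$\widetilde{D}$ are permuted transitively by $G$. The {\em branches of $D$} are
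those lying on $\widetilde{D}$, and we write $\delta(D)$ for the sum of
$\delta(\beta)$ over them. We say $D$ is {\em good} if $\Phi$ does not vanish
identically on $\widetilde{D}$.

\begin{Lemma}
\label{lem:degree}
\begin{enumerate}
\item If $D$ has a simple branch then $D$ is good.
\item If $D$ is good then $\delta(D) \ge 12 \deg(t|_D) \ge 0$, where constant
functions have degree $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Along a branch over $P_m$ we have $F_m = 0$, and so
$\Phi = \pm u \, \partial F_m/\partial u$. If the terms on the edge are
$u^a v^b g(\xi)$, then the part of $u \, \partial F_m/\partial u$ of least
weight is $u^a v^b (a g(\xi) + w'_0 \xi g'(\xi))$. The last factor is non-zero at
a simple root of $g$.

(ii) Let $M$ and $N$ be the quotients of $\Phi^{12}$ and $\Psi^{12}$ by
$\Delta(\tau)^{\ell+2} \Delta(\tau')^5$. These are $G$-invariant regular
functions on $Y \times Y$, and $t^{12} = N/M$. At a branch $\beta$, both $\Phi$
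and $\Psi$ have order at least $\mu$. This is clear if $w=0$, and otherwise holds
because $(\vartheta \phi)_x/\phi_x$ and $\psi_x/\phi_x$ are power series in $q$.
So $M$ and $N$ have order at least $-13 \delta(\beta)$.

It follows that the pole order of $t^{12}$ is at most $\ord_P(M)$ at a point $P$
of $\widetilde{D}$ over $Y \times Y$, and at most
$\ord_\beta(M) + 13 \delta(\beta)$ at a branch $\beta$. Both bounds are
non-negative. By Lemma~\ref{lem:cusps}(i), the points not over $Y \times Y$ form
$84$ disjoint $G$-translates of the set of branches. The divisor of $M$ on
$\widetilde{D}$ has degree $0$, so $t^{12}$ has at most $84 \cdot 13 \, \delta(D)$
poles on $\widetilde{D}$. On the other hand $G$ acts freely on $X \times X$
outside a finite set, so the number of poles is $1092 \cdot 12 \deg(t|_D)$. Since
$84 \cdot 13 = 1092$, this proves the lemma.
\end{proof}

In the skew case we also need to identify two of the components.

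\begin{Lemma}
\label{lem:hecke}
In the skew case, for $n=2$ and $n=7$, there is a component $H_n$ of $C/G$ on
whose branches $w/w'$ takes exactly the values $n$ and $1/n$.
\end{Lemma}

\begin{proof}
Let $m=2$ if $n=2$, and $m=4$ if $n=7$, so that $nm^2 \equiv 8 \bmod 13$. We
apply Lemma~\ref{lem:pair} to $\phi$ and $(z_{mx})$, with $n$ in place of $k$.
It shows that $F_m(\tau,n\tau)$ is a modular form of weight $14$ on
$\Gamma_0(n)$. The entries of $\phi$ and $\phi|S$ are $O(q^{9/13})$, and those of
$z$ and $z|S$ are $O(q^{5/13})$. So the orders of this form at the cusps $\infty$
and $0$ are at least $(9+5n)/13$ and $(9n+5)/13$. As the orders are integers,
their sum is at least $2+2$ if $n=2$, and at least $4+6$ if $n=7$. This exceeds
$14(n+1)/12$, so the form is zero.

Thus $C$ contains the curve traced out by $(\gamma_m \tau, n\tau)$. Let $H_n$ be
the corresponding component of $C/G$. Its normalisation maps onto $X_0(n)$, at
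whose two cusps $j(\tau)$ and $j(n\tau)$ have poles of orders $(1,n)$ and
$(n,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}
Let $\beta_0$ be the branch with $(w,w') = (10,3)$ in the direct case, and the
branch with $(w,w') = (6,1)$ in the skew case. Let $D$ be the component of $C/G$
to which it belongs. Since $\beta_0$ is simple, $D$ is good.

We first show that $t$ is non-constant on $D$. By \eqref{lead}, the terms
$A_x = \phi_x(\tau) z_{mx}(\tau')$ for $x = 1, \ldots, 6$ have the following
orders at $\beta_0$.
\[ \begin{array}{l|cccccc}
\text{direct } (m=5) & 234 & 208 & 260 & 273 & 195 & 195 \\
\text{skew } (m=3) & 78 & 65 & 117 & 65 & 104 & 104
\end{array} \]
We work modulo terms of order greater than $\mu + 13$. Since $q$ has order
$13w > 13$, we then have $\sum A_x = 0$ and, up to a common sign,
$\Phi \equiv \sum e_x A_x$ and $\Psi \equiv \sum \lambda_x A_x$. In the direct
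case we eliminate $A_6$ to get
\[ \Phi \equiv 3A_5 + 4A_2, \qquad \Psi \equiv -A_5 + \tfrac13 A_2, \qquad
   3 \Psi + \Phi \equiv 5A_2. \]
In the skew case we eliminate $A_2$ to get
\[ \Phi \equiv A_4 + 3A_1, \qquad \Psi \equiv 12A_4 - 42A_1, \qquad
   \Psi - 12 \Phi \equiv -78A_1. \]
So $3t+1$, respectively $t-12$, has order exactly $13$ at $\beta_0$, and $t$ is
non-constant.

Next we show that $\delta(D) \le 20$. By Lemma~\ref{lem:degree}, every simple
branch belongs to a good component, and every good component has
$\delta \ge 0$. In the direct case Table~\ref{tab:edges} has just two branches
with $\delta > 0$, and it has four simple branches with $\delta = -4$. By
\eqref{w=0} the sum of $\delta$ over all good components is therefore at most
\[ 30 + 5 + 1 - 4 \cdot 4 = 20. \]
In the skew case all the branches in the table are simple, so this sum is at most
\[ 15 + 10 - 3 \cdot 3 + 11 + 3 - 2 = 28. \]
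Here $H_7$ is a good component, different from $D$, with
$\delta(H_7) = 10 - 2 = 8$. So again $\delta(D) \le 20$.

Lemma~\ref{lem:degree}(ii) now shows that $t$ has degree $1$ on $D$, and that
$\delta(D) \ge 12$. In particular $D$ has geometric genus $0$. The image of
$\beta_0$ is the only point on the normalisation of $C/G$ at which $j$ and $j'$
have poles with orders in the ratio $10:3$, respectively $6:1$. It is therefore
fixed by $\Gal(\Qbar/\Q)$. Hence $D$ is defined over $\Q$, and its normalisation,
having a rational point, is $\PP^1_\Q$. The function $j$ has a pole at this point,
and so is non-constant.

Finally, the branches of $D$ with $w>0$ contribute at most $5+1$ to $\delta(D)$ in
the direct case. They contribute at most $11$ in the skew case, since the branches
with $(w,w') = (7,1)$ and $(2,1)$ belong to $H_7$ and $H_2$, neither of which is
$D$. As $\delta(D) \ge 12$, there must be a branch of $D$ with $w=0$. At its image
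$j'$ has a pole and $j$ does not. \qed

\section{Comparison with Fisher's examples}
\label{sec:ex}

We expect that our two rational curves are the ones giving
\cite[Examples 8.5 and 8.6]{F13}. We have not proved this, and nothing above
depends on it, but the following numerical agreement supports it.

In Fisher's direct family $j'$ has six poles of order $13$, seven simple poles, and
three more of orders $3$, $3$ and $4$. The first six match the bound $78$ in
Lemma~\ref{lem:cusps}(iii). The sextic in Table~\ref{tab:edges} is
$(\xi-1)^2(3\xi^4+3\xi^3+3\xi^2+2\xi+1)$, and the other ten orders are the values of
$w'$ at our ten simple branches. Moreover the substitution $\xi = -1/(s+1)$ turns
the cubic $3\xi^3+3\xi^2+2\xi+1$ into a multiple of $s^3+s^2+2s-1$, which is the
cubic factor in the denominator of his $j'$.

In Fisher's skew family $j'$ has three poles of order $13$, matching the bound $39$,
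and five more of orders $1,1,1,2,2$. These are the values of $w'$ at the five
branches in the skew half of Table~\ref{tab:edges} with $\xi \ne 1$.

\end{document}
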